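# Uniform quantization of the excited stationary states of trapped Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the even and odd stationary states of the one-dimensional repulsive Gross-Pitaevskii equation in a harmonic trap. We prove that two quantization conditions give the chemical potential to within a vanishing fraction of the level spacing, and a wave function whose overlap with the exact one tends to unity. Both results are uniform in the number of nodes and the interaction strength. The Maslov index is an explicit function which falls from 1/2 for an ideal gas to 0 in the Thomas-Fermi regime.

---

The excited states of a trapped condensate range from oscillator eigenfunctions, through lattices of many dark solitons, to a few solitons on a Thomas-Fermi cloud. It would be useful to have one approximation with a controlled error for the whole range. Vaccaro *et al.* [1] joined a Jacobi sine of fixed wavelength to Thomas-Fermi tails, found equally spaced low-lying levels, and suggested letting the wavelength vary. Coles *et al.* [2] and Pelinovsky [3] analyzed the Thomas-Fermi limit for a fixed number of nodes, as did Kanada and Misumi [4] for a linear trap. For weak nonlinearity, Konotop and Kevrekidis [5] corrected the Bohr-Sommerfeld rule, and Witthaut and Korsch [6] mapped the problem approximately onto the second Painlevé equation. Closest to our approach, Karasev and Pereskokov [7] derived quantization rules for cubic Sturm-Liouville problems from Whitham averaging and Painlevé connection formulas, with a phase advance $\pi/2$ at a turning point. Adiabatic envelopes of highly oscillatory stationary states also appear in Ref. [8], and the elliptic regime of the Painlevé transcendent in Ref. [9]. To our knowledge, none of these works gives an error estimate valid for all excitation numbers and interaction strengths. Here we prove one for the equation

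$$u''+(q-u^2)u=0,\qquad q=\mu-x^2,\qquad \int u^2dx=N. \tag{1}$$

The chemical potential $\mu$ is scaled so that the linear levels are $2n+1$, and $N$ is the atom number times the coupling constant. In the notation of Ref. [1], $u=\lambda^{-1/2}Y_n(x/\sqrt\lambda)$, $\mu=\epsilon_n/\lambda$ and $N=\frac43\lambda^{-3/2}$.

By a *state* we mean a real, even or odd, decaying solution with $n$ nodes which is positive for large $x$. Each oscillator eigenfunction continues to an unbounded branch of states [10]. Sturm's theorem gives $\mu>2n+1$, and the bounds $u^2\le\mu$ and $\int x^2u^2dx\le\mu N$ give $N\le6\mu^{3/2}$. Thus $\mu\to\infty$ whenever $n+N\to\infty$. Below, $c$ and $C$ are positive constants, $f\asymp g$ means $cg\le f\le Cg$, and $q_+=\max(q,0)$.

Our ansatz is built from the solutions for constant $q>0$. Put

$$H=\tfrac12u'^2+\tfrac12qu^2-\tfrac14u^4,\qquad h=4H/q^2,\qquad \delta=1-h .$$

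For $0<h<1$ the bounded solution is $a\,\mathrm{sn}(2Kx/T\,|\,m)$, where $a^2=q(1-\sqrt\delta)$, $m=a^2/(2q-a^2)$, and $K=K(m)$ is the complete elliptic integral. The node spacing $T$, action $J=\int_0^Tu'^2dx$, mean density $\rho$ and missing mass per node $M=(q-\rho)T$ are

$$\begin{gathered}T=q^{-1/2}L,\qquad J=q^{3/2}I,\qquad \rho=q(h-3I/L),\qquad M=\sqrt q\,(\delta L+3I),\\ L(h)=\pi\,{}_2F_1(\tfrac14,\tfrac34;1;h),\qquad I(h)=\tfrac14\int_0^hL .\end{gathered} \tag{2}$$

These follow from a quadratic transformation [11] of $L=2K\sqrt{1+m}$ and from

$$dJ=T\,dH-\tfrac12\rho T\,dq. \tag{3}$$

We have $dL/dh\asymp1/\delta$, $L\asymp\ln(e/\delta)$, $J\asymp a^2\sqrt q$ and $M\asymp\sqrt q$. Also $I(1)=2\sqrt2/3$, and as $\delta\to0$, $L=2^{-1/2}\ln(64/\delta)+O(\delta\ln\delta)$ and $M/\sqrt q\to2\sqrt2$.

Now let $q=\mu-x^2$ vary with $J$ held fixed. The equation $q^{3/2}I(h)=J$ determines $h(x)$ wherever $q>q_c=(9J^2/8)^{1/3}$, that is, for $|x|<x_c=\sqrt{\mu-q_c}$. In this core we set $k=1/T$. Outside it we set $k=0$ and $\rho=q_+$. The ansatz is

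$$\hat u(x)=\begin{cases}a\,\mathrm{sn}(2K\theta\,|\,m),&|x|<x_c,\\ (\mathrm{sgn}\,x)^n\sqrt{q_+},&|x|\ge x_c,\end{cases}\qquad \theta(x)=\frac{n+1}2-\int_0^xk . \tag{4}$$

Its parameters, denoted $\hat J$ and $\hat\mu$, are fixed by the conditions

$$\mathcal Z(J,\mu)\equiv\int k\,dx=n+\nu(\beta),\qquad \mathcal N(J,\mu)\equiv\int\rho\,dx=N, \tag{5}$$

where

$$\nu(\beta)=\frac12-\frac2\pi\big[\arg\Gamma(1+i\beta)-\beta\ln\beta+\beta\big],\qquad \beta=\frac{N}{4\pi\sqrt{2n+1}} . \tag{6}$$

The argument is taken continuous and zero at $\beta=0$. Binet's formula gives $\nu'=-\frac2\pi\int_0^\infty[t^{-1}-(e^t-1)^{-1}]\cos\beta t\,dt$. This is negative because the bracket is convex and decreases to zero. By Stirling's formula, $\nu$ therefore falls from $1/2$ to $0$. The averaged form of Eq. (5) is classical, and $\nu=0$ corresponds to the phase $\pi/2$ of Ref. [7].

We shall prove that **for every $\varepsilon>0$ there is a number $\mu_\varepsilon$ such that every state with $\mu>\mu_\varepsilon$, whatever its $n$ and $N$, satisfies**

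$$|\mu-\hat\mu|<\varepsilon,\qquad \int(u-\hat u)^2dx<\varepsilon N. \tag{7}$$

We first check that Eq. (5) has a unique solution. By scaling we may study $\mathcal Z$ and $\mathcal N$ at $\mu=1$. Equation (3) says that $H_J=k$ and $H_q=\rho/2$, so homogeneity gives $\rho_J=2k_q=(k-3Jk_J)/q$. In the core this yields

$$-k_J=\frac{4L_h}{qL^3},\qquad \rho_J=-k_J\sqrt q\,\Big[3I+\frac{L^2}{4L_h}\Big]. \tag{8}$$

The bracket is $\asymp1$ and tends to $2\sqrt2$ as $h\to1$. As $J$ runs from $0$ to $I(1)$, therefore, $\mathcal N$ increases from $0$ to $4/3$ and $\mathcal Z$ decreases from $1/2$ to $0$. For general $\mu$ we can thus write $\mathcal Z=\mu f(\mathcal N/\mu^{3/2})$. Since $\rho\asymp\min(q,J/\sqrt q)$, we have $\mathcal N\asymp J$, and dominated convergence gives $\mathcal N/J\to1$ as $J\to0$.

For small $J$ we have $\mathcal N_J\ge c$, and the region $q>2q_c$ contributes $O(\int dx/q)=O(\ln(1/J))$ to $-\mathcal Z_J$. In the rest of the core $|dx|\asymp|dq|=qL|dh|/(6I)$, and the contribution is $O(\int L_hL^{-2}dh)=O(1)$. Together with Eq. (8) this shows

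$$c\le-f'(y)\le C\ln(2+1/y),\qquad f'(4/3)=-1/(2\sqrt2). \tag{9}$$

We continue $f$ linearly beyond $4/3$. The $\mu$-derivative of $\mu f(N/\mu^{3/2})$ is $f-\frac32yf'\ge c$. Hence $\hat\mu$ and $\hat J$ exist and are unique, and the first part of Eq. (7) will follow from

$$\mu f(N/\mu^{3/2})=n+\nu(\beta)+o(1). \tag{10}$$

We now turn to the shape of an exact state. Let $z_1>z_2>\dots$ be its nodes, and let $x_0\ge0$ be the position of its maximum beyond the last node. The functions $p=q-u^2$ and $D=\frac14q^2-H=\frac14p^2-\frac12u'^2$ obey

$$D'=\tfrac12q'p,\qquad p''=q''-2u'^2+2pu^2 . \tag{11}$$

So $p$ has no nonpositive local minimum. Let $X\ge x_0$ be the last point where $p\ge0$. Then $p>0$ on $(-X,X)$. On $[X,\infty)$ the state is convex and $u'<0$, so $x_0<X$. As $D(x_0)=p(x_0)^2/4>0$, Eq. (11) gives $D>0$ on $[0,x_0]$. Each nodal interval $[z_{j+1},z_j]$ contains one extremum $x_j$. We call these *cell* $j$ and its *crest*.

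The tail beyond $x_0$ is always close to the Thomas-Fermi profile. By Sturm's theorem, a node-free interval of length $\ell$ contains a point where $p\le\pi^2/\ell^2$. If $x\ge0$ has no node to its right, the choice $\ell=(1+x)^{-1/3}$ gives

$$\max_{[x,\infty)}u^2\ge q(x)-C(1+x)^{2/3}. \tag{12}$$

Since $u$ decreases beyond $x_0$, it follows that $p\le C\mu^{1/3}$ on $[x_0,X]$. There $u$ is concave and positive, so $g=-u'/u$ satisfies $0\le g\le1/(X-x)$, and $p=g'-g^2$. Splitting the interval at $X-\mu^{-1/6}$ gives $\int_{x_0}^Xp\,dx\le C\mu^{1/6}$.

Next put $Q=q(X)=u(X)^2$. From $p'(X)\le0$ we get $|u'(X)|\le X/\sqrt Q$. Convexity then gives $u(X+y)\ge\sqrt Q(1-Xy/Q)$, and hence $-p\ge\mu y^2/Q$, for $0\le y\le Q/X$. Therefore

$$\frac X{\sqrt Q}\ge|u'(X)|=\int_X^\infty(-p)u\,dx\ge\frac{\mu Q^{5/2}}{12X^3},$$

so $Q^3\le12\mu$ and $\sqrt\mu-X\le C\mu^{-1/6}$. For $x>\sqrt\mu+\mu^{-1/6}$ we have $u''\ge\mu^{1/3}u$, and $u$ decays exponentially on the scale $\mu^{-1/6}$. Altogether,

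$$\int_{x_0}^\infty|u^2-q_+|\,dx\le C\mu^{1/6}. \tag{13}$$

On $[0,x_0]$ we use amplitude and phase variables. Put $r=2\sqrt D$ and $A=a^2=q-r$, and write

$$u=a\sin\phi,\qquad u'=a\,\Omega\cos\phi,\qquad \Omega^2=r+\tfrac12A\cos^2\phi .$$

Then $p=r+A\cos^2\phi$ and $\frac12q\cos^2\phi\le\Omega^2\le p\le2\Omega^2$. Equation (1) becomes

$$r'=\frac{q'p}r,\qquad A'=-\frac{q'A\cos^2\phi}r,\qquad \phi'=\Omega+\frac{q'}{2r}\sin\phi\cos\phi . \tag{14}$$

The instantaneous values of the quantities (2) are

$$T=\int_0^\pi\frac{d\phi}\Omega,\quad J=\int_0^\pi A\Omega\cos^2\phi\,d\phi,\quad \rho T=\int_0^\pi\frac{A\sin^2\phi}\Omega\,d\phi,\quad M=\int_0^\pi\frac p\Omega\,d\phi . \tag{15}$$

Moving outwards, $A$ increases while $r$ and $q$ decrease. Thus $\Omega^2=r(1-\frac12\cos^2\phi)+\frac12q\cos^2\phi$ decreases at fixed $\phi$, and $T$ and $L$ increase. So do the local slope and curvature,

$$\sigma=|q'|/q^{3/2},\qquad \tau=|q''|/(2q^2).$$

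The key observation is that the node count itself supplies a small parameter. Between a node $z\ge0$ and the next crest on its right, $\phi'\le\Omega$. This half cell therefore has length at least $T(z)/2$. On it $p/\sqrt q\ge\phi'|\cos\phi|/\sqrt2$, so $\int pq^{-1/2}dx\ge1/\sqrt2$. Moreover, Eq. (11) and $D\le pq/4$ give

$$-(D/\sqrt q)'\ge\tfrac38|q'|\,p/\sqrt q .$$

Suppose that $[x,\infty)$ contains $j\ge1$ nodes, with $x\ge0$. On the half cell following the $i$th of them, counted from $x$, we have $|q'|\ge|q'(x)|+\frac12(i-1)|q''|T(x)$. Summing over $i$, we find at $x$

$$\delta\ge c\,[\,j\sigma+j(j-1)\tau L\,]. \tag{16}$$

We use this to analyze cell $j$, for $x_j\ge0$ and $j\ge j_0$, where $j_0$ is a large absolute constant. Rescale so that $q=1-\sigma y-\tau y^2$ with the crest at $y=0$. Asterisks denote values at the crest, with $\Omega_*$ still a function of $\phi$. Take $\phi\in[0,\pi]$ as the independent variable in Eq. (14), and allow $\sigma$ and $\tau$ to be complex in the polydisc

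$$|\sigma|\le c_0\delta_*,\qquad |\tau|\le c_0\delta_*/L_* .$$

As long as $|y|\le L_*$ and $A/A_*$, $r/r_*$ are within $1/10$ of unity, we have $|q'|\le3c_0r_*^2$. Since $r_*\le\Omega_*^2\le1$, Eq. (14) gives $\phi'=\Omega[1+O(c_0)]$, and $d\ln r/d\phi$ and $d\ln A/d\phi$ are $O(c_0)$. For small $c_0$ the solution therefore stays in this region over the whole cell and is analytic in $(\sigma,\tau)$. On the polydisc the end points $y_\pm$ are $O(L_*)$, while $\int p\,dy=O(M_*)$ and $\int u^2dy=O(\rho_*L_*)$.

By Eq. (3), $J'=\frac12q'T(u^2-\rho)$, and by Eq. (15),

$$T(u^2-\rho)=\int_0^\pi\frac{A(\cos^2\psi-\cos^2\phi)}{\Omega(\psi)}\,d\psi=O\big(A_*(1+L_*\cos^2\phi)\big).$$

Hence the end values $J_\pm$ satisfy $J_\pm/J_*-1=O(\delta_*L_*)$ on the polydisc.

Reflection of the cell reverses $\sigma$ and exchanges the ends. So the length and the two integrals are even in $\sigma$, while $y_++y_-$ and $J_+-J_-$ are odd. In addition, the $\sigma$-derivatives of $J_\pm$ vanish at $\sigma=\tau=0$, because $u^2-\rho$ has zero mean over an unperturbed half cell. By Eq. (16) the true parameters have $\sigma/\delta_*=O(j^{-1})$ and $\tau L_*/\delta_*=O(j^{-2})$. Cauchy's estimates now give

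$$\frac{y_+-y_-}{L_*},\quad \frac{\int p\,dy}{M_*},\quad \frac{\int u^2dy}{\rho_*L_*}\;=\;1+O(j^{-2}),\qquad y_++y_-=O(L_*/j), \tag{17}$$

$$\frac{J_+}{J_-}-1=O\Big(\frac{\sigma L_*}{j^2}\Big),\qquad \frac{J_\pm}{J_*}-1=O\Big(\frac{\sigma L_*}j+\tau L_*^2\Big). \tag{18}$$

They also show that throughout the cell $A/A_*$ and $r/r_*$ are $1+O(1/j)$, and that $y(\phi)$ is within $O(L_*/j)$ of its unperturbed value.

Let $\bar J$ be the action at $x=0$, which is a node or a crest. Since $\sigma L$ and $\tau L^2$ decrease inwards, we can sum Eq. (18) from the center to cell $j$. At the crest and both ends of that cell,

$$\ln(J/\bar J)=O(\sigma L_*/j+\tau L_*^2)=O(\delta_*L_*/j^2). \tag{19}$$

Let bars denote the modulated wave with parameters $(\bar J,\mu)$, and put $\zeta=\ln(r/A)$. By Eq. (15), the quantities $L$, $I$, $\rho/q$ and $M/\sqrt q$ are functions of $\zeta$ whose logarithms have bounded first and second derivatives. The same is true of

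$$\omega=-\frac{d\ln I}{d\zeta}=\frac{\delta LA}{2qI}\asymp\delta L .$$

In the cell $\ln q=-\sigma y+O(\delta_*L_*/j^2)$. Solving $q^{3/2}I=\bar J$ with the help of Eq. (19) therefore gives

$$\bar\zeta(y)-\zeta_*=-\frac{3\sigma y}{2\omega_*}+O(j^{-2}),$$

where the first term is $O(1/j)$. In particular the cell lies inside the core. Each of $\bar k$, $\bar\rho$ and $q-\bar\rho$ equals its starred value times $1+\ell y+O(j^{-2})$, for some $\ell=O(1/(jL_*))$. We integrate, use Eq. (17) and undo the rescaling:

$$\int_{\text{cell }j}\bar k\,dx=1+O(j^{-2}),\qquad \int_{\text{cell }j}(u^2-\bar\rho)\,dx=O(j^{-2})\min\Big\{\sqrt{q(x_j)},\int_{\text{cell }j}\bar\rho\,dx\Big\}. \tag{20}$$

The same inversion at a node gives $\bar D(z_j)=D(z_j)[1+O(j^{-2})]$. With $\Theta(x)=\int_x^\infty\bar k$, summation of Eq. (20) yields, for $j_0\le j\le n/2$,

$$\tfrac12\mathcal Z(\bar J,\mu)=\Theta(z_j)-j+\tfrac12(n+1)+O(1/j). \tag{21}$$

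All constants so far are absolute. Equations (11) and (14)–(20) also hold for the linear profile $q=-x$, if $u$ decays at $+\infty$ and oscillates towards $-\infty$. In that case $\tau=0$, and $\bar J$ is the limit of $J(z_j)$, which exists by Eq. (18). Positivity of $p$ follows as before, since $u'\ne0$ at a critical point of $p$.

It remains to treat the outermost cells. We take any sequence of states with $\mu\to\infty$; it suffices to prove that both errors in Eq. (7) tend to zero along a subsequence. From now on $o(1)$ refers to this limit with $j$ fixed.

Write $q_1=q(z_1)$ and $\sigma_1=\sigma(z_1)$. By Eq. (16), $\sigma_1$ is bounded. Between $\pm z_1$ we have $p^2\ge r(z_1)^2\ge cz_1\sqrt{q_1}$, so Sturm's theorem gives

$$z_j-z_{j+1}\le C(z_1\sqrt{q_1})^{-1/4}. \tag{22}$$

If $n$ is bounded, this and $q_1\ge cz_1^{2/3}$ show that $z_1$ is bounded, and then $\sigma_1\to0$. There are therefore three cases:

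- (a) $n$ is fixed;
- (b) $n\to\infty$ and $\sigma_1\to0$;
- (c) $n\to\infty$ and $\sigma_1$ has a positive limit.

In cases (a) and (b) the outer nodes are dark solitons. For $n\ge1$, the relations $\sigma_1\to0$ and $q_1+z_1^2=\mu$ give $q_1^{3/2}/\sqrt\mu\to\infty$. For fixed $j$ with $z_j\ge0$, Eq. (22) gives $q(z_j)/q_1=1+O(j\sigma_1^{3/4})$. Since $H$ decreases outwards, Eq. (12) gives

$$H(z_j)\ge H(x_0)\ge\tfrac14u(x_0)^4=[1-o(1)]\,q_1^2/4 .$$

Thus $h(z_j)\to1$, and the rescaled state near $z_j$ converges locally in $C^1$ to $\pm\tanh(y/\sqrt2)$.

Consider a rescaled half cell from $z_j$ to an adjacent crest. On it $|u|$ increases, $|u|\le1$ and $p|u|=|u''|$. The part $y>R$ contributes at most $|u'(R)/u(R)|$ to $\int p\,dy$, which is small for large $R$. It contributes at most $1/|u(R)|$ to $\int yp\,dy$, by an integration by parts. In the original units each such half cell therefore has

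$$\int p\,dx=[1+o(1)]\sqrt{2q_1},\qquad \int|x-z_j|\,p\,dx=O(1). \tag{23}$$

In case (a) we have $q_1/\mu\to1$, and Eqs. (13) and (23) give

$$N=\tfrac43\mu^{3/2}-[2n+o(1)]\sqrt{2\mu}.$$

For $n=0$ this follows from Eq. (13) alone. Since $\beta\to\infty$, Eq. (9) proves Eq. (10) in this case.

In case (b) the rescaled length of the first cell diverges, so $z_1\sqrt{q_1}\to\infty$. By Eq. (12), $D(x_0)\le C(1+z_1)^{4/3}=o(z_1\sqrt{q_1})$. Integrating $D'=-xp$ with Eq. (23), we get

$$D(z_j)=[1+o(1)]\sqrt{2q_1}\,\Big(z_j+2\sum_{i<j}z_i\Big).$$

So $\delta(z_j)/\sigma_1$ stays between positive bounds for fixed $j$, and $T(z_j)/T(z_1)\to1$.

By Eqs. (14) and (16), $|\phi'/\Omega-1|\le\sigma/\sqrt{2\delta}\le C\sqrt{\sigma_1}$ on $[0,z_1]$. Cell $j$ thus has length between $T(z_{j+1})/2$ and $2T(z_j)$. The lower bound, holding for every $j$, implies $T(z_1)=o(z_1)$. The upper bound then gives $z_j/z_1\to1$, so

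$$D(z_j)=[2j-1+o(1)]\,z_1\sqrt{2q_1}.$$

For the modulated wave, $\bar\delta(z_j)\to0$. It follows that $q_c/q_1\to1$, that $\bar J\asymp q_1^{3/2}$, and that $\bar M=[2+o(1)]\sqrt{2q_1}$ on $[z_j,x_c]$. The bound $I(1)-I(h)\le C\delta L$ at $z_j$ gives $x_c^2-z_j^2\le Cjz_1T(z_1)$, so $x_c/z_1\to1$. By Eq. (3), $\bar D'=-x\bar M\bar k$, and $\bar D(x_c)=0$. Therefore

$$\bar D(z_j)=[2+o(1)]z_1\sqrt{2q_1}\,\Theta(z_j),\qquad \int_{z_j}^\infty(q_+-\bar\rho)\,dx=[2+o(1)]\sqrt{2q_1}\,\Theta(z_j).$$

We compare the first expression with $D(z_j)$, and the second with Eqs. (13) and (23). The result is

$$\Theta(z_j)=j-\tfrac12+O(1/j)+o(1),\qquad \int_{z_j}^\infty(u^2-\bar\rho)\,dx=\bar J^{1/3}[O(1/j)+o(1)]+O(\mu^{1/6}). \tag{24}$$

In case (c), $q_1\asymp\mu^{1/3}$ and the outer nodes lie in the boundary layer. Put $b=2\sqrt\mu$, $t=b^{1/3}(x-\sqrt\mu)$ and $u=\sqrt2\,b^{1/3}v$. Then

$$v_{tt}=(t+b^{-4/3}t^2)v+2v^3 .$$

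The last node has a finite limit in $t$. The function $v$ is bounded, because $u^2\le q_1$, and $v/\max|v|$ decays uniformly at $+\infty$, because $v_{tt}\ge tv$ there. Along a subsequence, $v/\max|v|$ converges locally in $C^1$ to a nonzero function. Either $v\to0$ and this function is a multiple of $\mathrm{Ai}$, which we label $\kappa=0$, or $v$ tends to a bounded solution of $v_{tt}=tv+2v^3$ which has a zero and decays at $+\infty$.

We now use two published facts about this equation. First, a nonzero real solution decaying at $+\infty$ is asymptotic to $\kappa\,\mathrm{Ai}(t)$. It has no zero if $|\kappa|=1$ and has a real pole if $|\kappa|>1$ [12]. Our limit therefore has $0<\kappa<1$. Second, such a solution obeys the connection formula [13]

$$v=\frac{\sqrt{2\beta_\kappa}}{|t|^{1/4}}\Big\{\sin\Big[\tfrac23|t|^{3/2}-\beta_\kappa\ln(8|t|^{3/2})+\arg\Gamma(1+i\beta_\kappa)+\tfrac\pi4\Big]+o(1)\Big\} \tag{25}$$

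as $t\to-\infty$, where $\beta_\kappa=-\ln(1-\kappa^2)/(2\pi)$.

The function $\sqrt2\,v$ solves the differential equation in (1) with $q=-t$. Since $J\simeq\frac\pi2a^2\sqrt q$ for small $h$, its action at the crests tends to $2\pi\beta_\kappa$. Equation (19), with first $\mu\to\infty$ and then $j\to\infty$, gives $\bar J/b\to2\pi\beta_\kappa$. This includes $\kappa=0$. If $t_j$ are the zeros of the limit, bounded convergence then gives $\Theta(z_j)\to\Theta_\kappa(t_j)$, where

$$\Theta_\kappa(t)=\int_0^{|t|}k(2\pi\beta_\kappa,q)\,dq,\qquad k(0,q)=\sqrt q/\pi .$$

This integral has a closed form. At fixed $J$, Eq. (2) gives $k\,dq=-J\,dh/(6I^2)$. The function $I=\frac\pi4h\,{}_2F_1(\frac14,\frac34;2;h)$ solves $h(1-h)I''=\frac3{16}I$, and so does $I(1-h)$. Their Wronskian has magnitude $\pi I(1)/4$, so $\int_h^1I^{-2}dh=4I(1-h)/[\pi I(1)I(h)]$. As $t\to-\infty$ we have $h\simeq8\beta_\kappa|t|^{-3/2}$ and

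$$I(1-h)/I(1)=1-\tfrac3{16}h\,[\ln(64/h)+1]+O(h^2\ln h).$$

Thus

$$\pi\Theta_\kappa=\tfrac23|t|^{3/2}\frac{I(1-h)}{I(1)}=\tfrac23|t|^{3/2}-\beta_\kappa\Big[\ln\frac{8|t|^{3/2}}{\beta_\kappa}+1\Big]+o(1). \tag{26}$$

The phase in Eq. (25) is therefore $\pi[\Theta_\kappa+\frac12-\frac12\nu(\beta_\kappa)]+o(1)$.

By Eq. (20) for the linear profile, $\Theta_\kappa(t_j)-j+\frac12-\frac12\nu(\beta_\kappa)$ converges as $j\to\infty$, with an error $O(1/j)$ uniform in $\kappa$. By Eq. (25) the limit is an integer. Each term is continuous in $\kappa\in[0,1)$, so the integer is constant. It vanishes at $\kappa=0$, since the Airy zeros obey $\frac23|t_j|^{3/2}=\pi(j-\frac14)+o(1)$. Hence

$$\Theta(z_j)=j-\tfrac12+\tfrac12\nu(\beta_\kappa)+O(1/j)+o(1),\qquad \int_{z_j}^\infty(u^2+\bar\rho)\,dx\le C_j\bar J\mu^{-1/3}. \tag{27}$$

The second bound follows from $\bar\rho\le C\bar J/\sqrt q$ and from the convergence of $v/\max|v|$, which gives $\max u^2\le C_jA(x_j)\le C_j\bar Jb^{-1/3}$.

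Equations (20) and (27) show that $N/\mathcal N(\bar J,\mu)\to1$. Since $\bar J=O(\sqrt\mu)$, also $\mathcal N/\bar J\to1$ and $\mathcal Z/\mu\to\frac12$. Equation (21) then gives $(2n+1)/\mu\to1$. The parameter $\beta$ of Eq. (6) therefore tends to $\beta_\kappa$.

We can now finish cases (b) and (c) together. As $\bar k\ge c\sqrt q$ for $q>2q_c$, we have $\Theta\ge c(q^{3/2}-C\bar J)/\sqrt\mu$. Since $\Theta(z_i)\le i+C$, this gives $\sqrt{q(x_i)}\le C(\bar J^{1/3}+i^{1/3}\mu^{1/6})$. The mass errors (20) of the cells $i\ge j$ thus sum to $O(\bar J^{1/3}/j+\mu^{1/6})$.

We combine this with Eqs. (21), (24) and (27), letting $j\to\infty$ after $\mu\to\infty$. For the mass in case (c) we simply keep $j=j_0$. This gives

$$\mathcal Z(\bar J,\mu)=n+\nu(\beta)+o(1),\qquad N-\mathcal N(\bar J,\mu)=o(\bar J^{1/3})+O(\mu^{1/6}). \tag{28}$$

In case (b) we have used $N\asymp\bar J\gg\sqrt\mu$, which makes $\nu(\beta)\to0$.

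Put $y=N/\mu^{3/2}$ and $\bar y=\mathcal N(\bar J,\mu)/\mu^{3/2}$. By Eq. (9),

$$|f(y)-f(\bar y)|\le C|y-\bar y|\,\ln\big(2+1/\max(y,\bar y)\big).$$

Equation (28) then yields

$$\mu|f(y)-f(\bar y)|\le o(1)\,\bar y^{1/3}\ln(2+1/\bar y)+C\mu^{-1/3}\ln\mu\to0 .$$

Since $\mu f(\bar y)=\mathcal Z(\bar J,\mu)$, this proves Eq. (10). Thus $\mu-\hat\mu\to0$ in all three cases.

The wave function follows from the same estimates, and by parity we need only consider $x\ge0$. In case (a), $z_1$ is bounded, and the core of $\hat u$ has width $o(\sqrt\mu)$ because $N/\hat\mu^{3/2}\to4/3$. By Eqs. (13) and (23), both $u$ and $\hat u$ are within $o(\sqrt N)$ of $\sqrt{q_+}$ in $L^2$.

In cases (b) and (c) we have $N/\mathcal N(\bar J,\mu)\to1$ and $\hat\mu/\mu\to1$. The properties of $\mathcal N$ found above give $\hat J/\bar J\to1$. The phases $\theta$ for $(\bar J,\mu)$ and $(\hat J,\hat\mu)$ also agree to $o(1)$, uniformly in $x$. To see this, first scale $(\bar J,\mu)$ to $(s^{3/2}\bar J,s\mu)$ with $s=\hat\mu/\mu$. This changes $\theta$ and $\mathcal Z$ by $O(|\hat\mu-\mu|)$. Then change the action to $\hat J$. As $k$ is monotonic in $J$, this changes $\theta$ by no more than it changes $\mathcal Z$, which is $o(1)$ by Eq. (28).

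Pass to a subsequence on which $x_c/\sqrt\mu\to\xi$. The limit is the same for both sets of parameters, and $z_j/\sqrt\mu\to\xi$ for fixed $j$. Fix $\eta>0$ and $j=j_0$, and divide the half line as follows.

For $x<(\xi-\eta)\sqrt\mu$, $h$ stays away from $1$ and the cell index $i$ tends to infinity uniformly. Equation (20) gives $\bar\theta(z_i)=i+O(1/i)$. The pointwise estimates following Eq. (18) then give $u-\hat u=o(\bar a)$ uniformly. Since $\int\bar a^2dx\le C\bar J$, this region contributes $o(N)$.

For $|x/\sqrt\mu-\xi|\le\eta$, we use the bound $C\bar J/\sqrt q$. It holds for $\hat u^2$ (with $\hat\mu$ in $q$), and for $u^2$ when $x\le z_j$. These parts contribute $O(N\sqrt\eta)$.

For $x>z_j$ in case (c), $\int u^2dx$ and $\int\hat u^2dx$ are both $o(N)$. In case (b), Eqs. (13) and (23), together with $z_1-z_j\le\sqrt{q(z_j)-q_1}=o(\sqrt{q_1})$, give $\int_{z_j}^\infty(u-\sqrt{q_+})^2dx=o(N)$. Here $q_+\le C\bar J/\sqrt q$, and $\hat u$ equals its own Thomas-Fermi profile beyond the strip just treated. Replacing $\mu$ by $\hat\mu$ in that profile costs $o(\sqrt\mu)=o(N)$. Letting $\eta\to0$ completes the proof of Eq. (7).

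Equations (4)–(6), with the uniform estimate (7), are our main result. The index $\nu$ cannot be replaced by a constant. It takes every value in $(0,\frac12)$ along each branch, and a change in $\nu$ shifts $\hat\mu$ by at least a fixed multiple of that change, since $f-\frac32yf'$ is bounded.

The result also shows where the equal spacing of Ref. [1] ends. For $\mu=1$ and a small core, $\delta L\asymp x_c^2-x^2$. This gives $M=2\sqrt2+O(x_c^2)$ and $x_c\le C\mathcal Z\ln(1/\mathcal Z)$. Hence

$$\tfrac43-\mathcal N=\int Mk\,dx=2\sqrt2\,\mathcal Z\,[1+O(\mathcal Z^2\ln^2\mathcal Z)].$$

Solving Eq. (5) in the variables of Ref. [1], we find

$$\epsilon_n=1+\sqrt2\,n\lambda+\tfrac12n^2\lambda^2+O\big(n^3\lambda^3\ln^2(n\lambda)\big)+o(\lambda) \tag{29}$$

as $\lambda\to0$, uniformly for $1\le n\le c/\lambda$. The first two terms are the formula of Ref. [1]. They are already wrong by a whole level spacing when $n$ is of order $\lambda^{-1/2}$, whereas Eq. (5) remains accurate for all $n$.

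In conclusion, one pair of quantization conditions resolves the individual high-lying levels of a harmonically trapped condensate, from the ideal gas through soliton lattices to the Thomas-Fermi limit. The proof uses compactness at the edge of the lattice, so it gives no rate of convergence in Eq. (7). It is restricted to states of definite parity and does not address their stability. For fixed $n$, Refs. [2,3] give finer information on the soliton positions.
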